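\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal integrability of the flux]{Optimal integrability of the flux in evolutionary problems with a-priori bounded gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spatially periodic problem for $\partial_tu-\di\bq=g$, where $\nabla u=\bq(1+|\bq|^a)^{-1/a}$ and $a>0$. Solutions with an integrable flux were known to exist for $g\in L^2$ and $\|\nabla u_0\|_\infty<1$, and higher integrability of the flux was known for $a<2/(d+1)$. We prove existence and uniqueness for all $g\in L^1$ and $\|\nabla u_0\|_\infty\le1$. For every $a>0$, every dimension $d$ and every $p\in[1,\infty]$, we then determine exactly which Lebesgue spaces contain the flux for all $g\in L^p$. In particular, boundedness is guaranteed precisely when $p>d+2$ and $p\ge1+a(d+1)/2$. The proofs rest on the $L^2$-projection onto functions with a smaller Lipschitz constant. The same method shows that the minimizer of the Born--Infeld energy in $\R^d$, $d\ge3$, is a weak solution for every integrable charge.
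\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting and main result}
Let $d\ge1$, $L,T,a>0$, $\Omega:=(0,L)^d$ and $Q:=(0,T)\times\Omega$. Given $\Omega$-periodic data $g$ and $u_0$, we seek $\Omega$-periodic functions $u$ and $\bq$ satisfying
\begin{equation}\label{problem}
\partial_tu-\di\bq=g,\qquad \nabla u=\bff(\bq):=\frac{\bq}{(1+|\bq|^a)^{1/a}}\quad\text{in }Q,\qquad u(0,\cdot)=u_0\quad\text{in }\Omega.
\end{equation}
Our main result says that \emph{this problem is uniquely solvable for every integrable $g$ and every compatible $u_0$, and it gives the optimal integrability of $\bq$ for all values of $a$.} We identify $\Omega$ with the flat torus, mark periodic Sobolev spaces by the subscript $per$, and write $\|\cdot\|_p$ for the $L^p$-norm.

\begin{df}\label{def}
Let $u_0\in L^2(\Omega)$ and $g\in L^1(Q)$. A weak solution to \eqref{problem} is a couple
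\[
u\in C([0,T];L^2(\Omega))\cap L^\infty(0,T;W^{1,\infty}_{per}(\Omega)),\qquad \bq\in L^1(Q;\R^d),
\]
such that $\nabla u=\bff(\bq)$ a.e.\ in $Q$ and, for all $t\in[0,T]$ and $\varphi\in W^{1,\infty}_{per}(\Omega)$,
\begin{equation}\label{weak}
\int_\Omega(u(t)-u_0)\varphi+\int_0^t\!\!\int_\Omega\bq\cdot\nabla\varphi=\int_0^t\!\!\int_\Omega g\varphi.
\end{equation}
\end{df}

Since $|\bff|<1$, a weak solution satisfies $\|\nabla u(t)\|_\infty\le1$ for every $t$. Thus $u$ is continuous on $\overline Q$, and the condition $\|\nabla u_0\|_\infty\le1$ is necessary for solvability.

For $n\ge1$, $K\ge0$ and $p\in[1,\infty]$, define the interval of exponents
\begin{equation}\label{B}
\B(p;n,K):=\begin{cases}
[1,p]&\text{if }p<K,\\
\bigl[1,\frac{p(n-K)}{n-p}\bigr]&\text{if }K\le p<n,\\
[1,\infty)&\text{if }K\le p=n,\\
[1,\infty]&\text{if }K\le p\text{ and }p>n.
\end{cases}
\end{equation}
The two relevant values of $K$ are
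\[
K_*:=1+\frac{a(d+1)}2\qquad\text{and}\qquad\kappa:=\frac{a(d-1)}2.
\]

\begin{thm}\label{main}
Let $a>0$, $g\in L^1(Q)$, and let $u_0\in W^{1,\infty}_{per}(\Omega)$ satisfy $U:=\|\nabla u_0\|_\infty\le1$.

{\bf(i)} Problem \eqref{problem} has exactly one weak solution.

{\bf(ii)} If $g\in L^p(Q)$ with $1\le p\le\infty$, then
\[
\bq\in L^b((t_0,T)\times\Omega;\R^d)\qquad\text{for all }b\in\B(p;d+2,K_*)\text{ and }t_0\in(0,T).
\]
If $U<1$, one may take $t_0=0$. If $U=1$, then $\bq\in L^b(Q;\R^d)$ whenever $1\le b\le p$ and $b<1+a$.

{\bf(iii)} Let $1<p<\infty$, $g\in W^{1,1}(0,T;L^p(\Omega))$, and $\nabla u_0=\bff(\bq_0)$ with $\bq_0\in L^1(\Omega;\R^d)$ and $\di\bq_0\in L^p(\Omega)$. Then $u\in W^{1,\infty}(0,T;L^p(\Omega))$ and
\[
\bq\in L^\infty(0,T;L^b(\Omega;\R^d))\qquad\text{for all }b\in\B(p;d,\kappa).
\]
\end{thm}

None of these ranges can be enlarged.

\begin{thm}\label{sharp}
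Let $a>0$ and $b\in[1,\infty]$.

{\bf(i)} If $1\le p\le\infty$ and $b\notin\B(p;d+2,K_*)$, there is $g\in L^p(Q)$ such that the solution with $u_0=0$ has $|\bq|\notin L^b((T/4,T)\times\Omega)$.

{\bf(ii)} If $1<p<\infty$ and $b\notin\B(p;d,\kappa)$, there is $g\in W^{1,\infty}(0,T;L^p(\Omega))$ such that the solution with $u_0=0$ has $|\bq(t)|\notin L^b(\Omega)$ for a.a.\ $t>T/2$.

{\bf(iii)} There is a smooth $u_0$ with $U=1$ such that the solution with $g=0$ has $|\bq|\notin L^{1+a}(Q)$.
\end{thm}

Section~\ref{s:prelim} contains an iteration lemma, and Section~\ref{s:unique} settles uniqueness. The central estimates are derived in Section~\ref{s:proj}. They yield existence in Section~\ref{s:exist} and higher integrability in Section~\ref{s:higher}. Theorem~\ref{sharp} is proved in Section~\ref{s:sharp}, and Section~\ref{s:BI} treats the Born--Infeld equation in the whole space.

\subsection{State of the art and main novelties}
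Problem \eqref{problem} was studied by Bul\'\i\v{c}ek, Hru\v{s}ka and M\'alek \cite{BHM}, who were motivated by shear flows of non-Newtonian fluids and built on work on limiting strain elasticity \cite{BMS,BBMS}. They proved the following.

\begin{thm}[\cite{BHM}]\label{old}
Let $a>0$, $g\in L^2(Q)$ and $u_0\in W^{1,\infty}_{per}(\Omega)$ with $U<1$.

{\bf(i)} Problem \eqref{problem} has a unique weak solution with $u\in W^{1,2}(0,T;L^2(\Omega))\cap L^2(0,T;W^{2,2}_{per}(\Omega))$.

{\bf(ii)} If also $g\in W^{1,2}(0,T;L^2(\Omega))$, $u_0\in W^{2,2}_{per}(\Omega)$ and $a<2/(d+1)$, then $|\bq|\in L^b(Q)$, where $b=(1-a)(d+1)/(d-1)$ for $d\ge2$, and $b<\infty$ is arbitrary for $d=1$.
\end{thm}

We use part (i) to construct approximations. We know of no later improvement of Theorem~\ref{old}. Under the hypotheses of its part (i) alone, Theorem~\ref{main} gives
\[
|\bq|\in L^b(Q),\qquad b=\max\Bigl\{2,\frac{(2-a)(d+1)}d\Bigr\},\qquad\text{for every }a>0.
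\]
For $d\ge2$ this already exceeds the exponent in part (ii). If the data are as regular as in part (ii), then $\bq_0:=\bff^{-1}(\nabla u_0)\in W^{1,2}_{per}$, and we obtain $|\bq|\in L^\infty(0,T;L^b(\Omega))$ with
\[
b=\infty\ \ (d=1),\qquad \text{any }b<\infty\ \ (d=2,\ a\le4),\qquad b=2\ \ (d=2,\ a>4),
\]
\[
b=\max\Bigl\{2,\frac{2d-a(d-1)}{d-2}\Bigr\}\ \ (d\ge3).
\]

More is known about the stationary problem with $a=2$. This is the Born--Infeld, or prescribed Lorentzian mean curvature, equation. Bounded right-hand sides were treated by Bartnik and Simon \cite{BS} and, in $\R^d$, by Bonheure, d'Avenia and Pomponio \cite{BdP}. For $g\in L^p$ with $p>d$, see Bonheure and Iacopetti \cite{BI}. Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} proved weak solvability in $\R^d$, $d\ge3$, for $g\in L^1\cap L^2_{loc}$, and showed that it can fail for measures. Recently, De Filippis and Mingione \cite{DM} showed, under a global admissibility condition, that $g\in L^p$ with $2\le p\le d$ implies $|\bq|\in L^p_{loc}$. They also obtained Sobolev estimates for powers of the boost function $(1+|\bq|^2)^{1/2}$, every finite exponent for $p=d$, and boundedness for $g$ in the Lorentz space $L(d,1)$, $d\ge3$. All of these solvability results need at least $g\in L^2_{loc}$. Theorem~\ref{BIthm} below requires only $g\in L^1(\R^d)$, and gives the exponent $p/(d-p)$ for $d-1<p<d$.

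The implication $g\in L^p\Rightarrow|\bq|\in L^p$ has a well-known counterpart for the transport density of Monge's problem \cite{DEP,Sa}. Our method is scalar and uses translation invariance. We do not treat systems or boundary value problems.

\subsection{Difficulties and main idea}
The energy bounds $\bq$ only in $L^1$. The estimates of \cite{BHM} come from differentiating the equation, which calls for $g\in L^2$ and loses a factor $|\bq|^a$ in the ellipticity. We do not differentiate. Instead we test with
\[
z=u-P_\theta u,
\]
where $P_\theta$ is the $L^2$-projection onto the $\theta$-Lipschitz functions and $\theta<1$ is close to $1$. Three facts make this work.
\begin{enumerate}
\item The time derivative produces $\frac{\mathrm d}{\mathrm dt}\frac12\|z\|_2^2$, with no error term.
\item The projection does not increase the total variation. Hence $\int\bq\cdot\nabla z$ controls the integral of $|\bq|$ over a superlevel set, again with no error term.
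\item Near its maximum, $|z|$ stays large on a tube whose ratio of width to length is of order $\sqrt{1-\theta}$. This replaces the Sobolev inequality and produces the numbers $K_*$ and $\kappa$.
\end{enumerate}
The construction may be viewed as a substitute for the Lipschitz truncation of Acerbi and Fusco \cite{AF}. Testing with $u-Pu$ is a classical way to prove invariance of convex sets \cite{Br}, and the $L^1$-contraction argument behind (2) is due to Crandall and Tartar \cite{CT}. Our counterexamples are anisotropic variants of the light-segment example in \cite{BIMM}.

\section{Preliminaries}\label{s:prelim}

The letters $C,c$ denote positive constants that may change from line to line. They never depend on the parameters $\lambda$ and $\eps$ below.

The map $\bff$ is a strictly monotone $C^1$-diffeomorphism of $\R^d$ onto the open unit ball \cite[Section 2]{BHM}. We have $|\bff(\bq)|=f(|\bq|)$, where $f(s):=s(1+s^a)^{-1/a}$. Since $f'(s)=(1+s^a)^{-1-1/a}$, for $\lambda\ge1$ and $\lambda\le s_1\le s_2\le2\lambda$ we have
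\begin{equation}\label{f}
c\lambda^{-a}\le1-f(\lambda)\le C\lambda^{-a},\qquad f(s_2)-f(s_1)\ge c\lambda^{-1-a}(s_2-s_1).
\end{equation}

For an integrable function $h$, let $h^*$ be the nonincreasing rearrangement of $|h|$, extended by zero to $(0,\infty)$. Put $\Gamma_h(m):=\int_0^mh^*$. Then
\[
\int_E|h|\le\Gamma_h(|E|),\qquad \Gamma_h(Am)\le A\,\Gamma_h(m)\ \ \text{for }A\ge1,\qquad \Gamma_h(0+)=0.
\]
The following lemma combines rearrangement estimates with De Giorgi's iteration.

\begin{lemma}\label{iter}
Let $n\ge1$, $K\ge0$, $1<p<\infty$ and $\lambda_0\ge1$. Let $W\ge0$ be measurable, put $\mu(\lambda):=|\{W>\lambda\}|$, and assume $\mu(\lambda_0)<\infty$. Let $h\in L^p(0,\infty)$ be nonnegative and nonincreasing, and put $\Gamma(m):=\int_0^mh$.

{\rm(i)} If $\lambda\mu(2\lambda)\le C_0\Gamma(\mu(\lambda))$ for all $\lambda\ge\lambda_0$, then $(W-\lambda_0)_+\in L^p$.

{\rm(ii)} If, for all $\lambda\ge\lambda_0$ and $\eps\in(0,1]$,
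\begin{equation}\label{level}
\lambda\mu((1+\eps)\lambda)\le C_0\eps^{-4}\min\bigl\{1,(\lambda^K\mu(\lambda))^{1/n}\bigr\}\,\Gamma(\mu(\lambda)),
\end{equation}
then $(W-\lambda_0)_+\in L^b$ for all $b\in\B(p;n,K)$.

For fixed $C_0$ and $\lambda_0$, the bounds are uniform over any family of pairs $(W,h)$ in which $\mu(\lambda_0)$ and $\|h\|_p$ are bounded and $\|h\|_{L^p(0,m)}\to0$ uniformly as $m\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: part {\rm(i)} and the first two cases of \eqref{B}.} Take $\nu=1$ in part (ii) when $K\le p<n$, and $\nu=0$ otherwise. Set
\[
\alpha:=1-\frac{\nu K}n>0,\qquad\frac1r:=\frac1p-\frac\nu n>0,\qquad b:=\alpha r,\qquad H(m):=m^{\nu/n-1}\Gamma(m).
\]
Thus $b=p$ if $\nu=0$, and $b=p(n-K)/(n-p)$ if $\nu=1$. H\"older's inequality gives $H(m)\le\|h\|_pm^{-1/r}$. Hence $H(m)^r\le\|h\|_p^{r-p}(\Gamma(m)/m)^p$, and Hardy's inequality yields $\int_0^\infty H^r\le C\|h\|_p^r$.

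With $\lambda_j:=2^j\lambda_0$ and $\mu_j:=\mu(\lambda_j)$, the hypothesis gives $\lambda_j^\alpha\mu_{j+1}\le C_0\mu_jH(\mu_j)$ whenever $\mu_j>0$. Let $J:=\{j:\mu_{j+1}>2^{-b-1}\mu_j\}$. For $j\in J$ and $\mu_j<m<2\mu_j$, we get $\lambda_j^\alpha\le CH(\mu_j)\le2CH(m)$. Summing a geometric series,
\[
\sum_{j\in J}\lambda_j^b\mu_j=\int_0^\infty\sum_{j\in J:\ \mu_j<m<2\mu_j}\lambda_j^b\dd m\le C\int_0^\infty H^r\le C\|h\|_p^r.
\]
Moreover, $\lambda_{j+1}^b\mu_{j+1}\le\frac12\lambda_j^b\mu_j$ for $j\notin J$, and $\lambda_{j+1}^b\mu_{j+1}\le2^b\lambda_j^b\mu_j$ for $j\in J$. Every partial sum $S$ of $\sum_j\lambda_j^b\mu_j$ therefore satisfies $S\le\lambda_0^b\mu_0+S/2+C\|h\|_p^r$. This bounds $(W-\lambda_0)_+$ in $L^b$.

\emph{Step 2: $p\ge\max\{n,K\}$.} Since $\min\{1,A^{1/n}\}\le A^{1/p}$, inequality \eqref{level} and H\"older's inequality give
\[
\mu(2\lambda)\le C_0\|h\|_{L^p(0,\mu(\lambda))}\,\mu(\lambda).
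\]
By Step 1, $\mu(\lambda)\le C\lambda^{-p}$, so the factor in front of $\mu(\lambda)$ tends to zero as $\lambda\to\infty$. Thus $\mu$ decays faster than every power of $\lambda$.

\emph{Step 3: $p\ge K$ and $p>n$.} Put $\beta:=1/n-1/p>0$ and $y_i:=\mu((2-2^{-i})\lambda)$. By \eqref{level},
\[
y_{i+1}\le C_1\lambda^{K/n}16^iy_i^{1+\beta}.
\]
Step 2 allows us to fix $\lambda$ with $C_1\lambda^{K/n}y_0^\beta\le16^{-1/\beta}$. By induction $y_i\le16^{-i/\beta}y_0$, whence $\mu(2\lambda)=0$. All choices above are uniform in the stated sense.
\end{proof}

\section{Proof of uniqueness}\label{s:unique}

A superscript $r$ denotes spatial mollification at scale $r$. By \eqref{weak}, every weak solution satisfies
\begin{equation}\label{moll}
\partial_tu^r=\di\bq^r+g^r\in L^1(0,T;L^2(\Omega)).
\end{equation}
As $r\to0$, we have $\bq^r\to\bq$ and $g^r\to g$ in $L^1(Q)$, $u^r\to u$ uniformly, and $\nabla u^r\to\nabla u$ weakly$^*$ in $L^\infty(Q)$.

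Let $(u_i,\bq_i)$, $i=1,2$, be weak solutions with right-hand sides $g_i$, and put $y:=u_1-u_2$. Let $\Psi\in C^2(\R)$ and $k\in W^{1,1}(0,T)$. Multiplying the difference of the equations \eqref{moll} by $\Psi'(y^r-k)$ and letting $r\to0$, we obtain
\begin{equation}\label{diff}
\Bigl[\int_\Omega\Psi(y-k)\Bigr]_0^t+\int_0^t\!\!\int_\Omega\Psi''(y-k)(\bq_1-\bq_2)\cdot(\bff(\bq_1)-\bff(\bq_2))
=\int_0^t\!\!\int_\Omega\Psi'(y-k)(g_1-g_2-k').
\end{equation}
If the data coincide, take $\Psi(s)=s^2$ and $k=0$. Strict monotonicity of $\bff$ gives $u_1=u_2$ and $\bq_1=\bq_2$.

\section{Projections onto Lipschitz functions and their properties}\label{s:proj}

For $\theta>0$, let $\Lip_\theta:=\{v\in W^{1,\infty}_{per}(\Omega):\|\nabla v\|_\infty\le\theta\}$. This is a closed convex subset of $L^2(\Omega)$. The projection $v=P_\theta u$ onto it is characterized by
\begin{equation}\label{VI}
v\in\Lip_\theta,\qquad\int_\Omega(u-v)(\phi-v)\le0\quad\text{for all }\phi\in\Lip_\theta.
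\end{equation}

\subsection{Geometry of the projection}

\begin{lemma}\label{proj}
Let $u\in\Lip_1$ and $\theta=1-\delta\in(0,1)$. Put $v:=P_\theta u$, $z:=u-v$, $E:=\{z\ne0\}$ and $M:=\|z\|_\infty$.

{\rm(i)} If $z(x)>0$, there is $y\in\R^d$ with $|x-y|\le\sqrt dL$, $z(y)\le0$ and $v(x)-v(y)=\theta|x-y|$. In particular,
\begin{equation}\label{ray}
z(x)\le\delta|x-y|,\qquad0<\theta|x-y|\le u(x)-u(y).
\end{equation}

{\rm(ii)} $M\le\theta^{-1}\delta\osc u$, and $|\nabla v|=\theta$ a.e.\ in $E$.

{\rm(iii)} $\int_E(|\nabla u|-\theta)\ge0$.

{\rm(iv)} $M^d\le C(d)\,\delta^{(d+1)/2}\,|\{|z|\ge M/2\}|$.
\end{lemma}

\begin{proof}
(i) Let $\dist$ be the distance on the torus. The continuous function $v-v(x)+\theta\dist(x,\cdot)$ is nonnegative. Suppose that it has no zero in the compact set $\{z\le0\}$. Then for some $s>0$ the function
\[
\phi:=\max\{v,\ v(x)+s-\theta\dist(x,\cdot)\}\in\Lip_\theta
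\]
equals $v$ on $\{z\le0\}$. Also $\phi\ge v$, with strict inequality near $x$. Thus $\int z(\phi-v)>0$, contrary to \eqref{VI}. So a zero $y$ exists, and we choose its representative in $\R^d$ nearest to $x$. The inequalities \eqref{ray} follow from
\[
0<z(x)\le z(x)-z(y)=u(x)-u(y)-\theta|x-y|\le\delta|x-y|.
\]

(ii) Since $P_\theta(-u)=-P_\theta u$, part (i) has a symmetric version at points where $z<0$. The bound on $M$ follows from \eqref{ray}. The function $v$ is affine with slope $\theta$ on the segment $[x,y]$, so $|\nabla v(x)|=\theta$ if $v$ is differentiable at $x$.

(iii) Let $u_1\le u_2$, $v_i:=P_\theta u_i$ and $w:=(v_1-v_2)_+$. Use \eqref{VI} for $u_1$ with $\phi=\min\{v_1,v_2\}$, and for $u_2$ with $\phi=\max\{v_1,v_2\}$. Adding gives $\int(u_2-u_1+w)w\le0$, so $w=0$. Hence $P_\theta$ preserves order. Taking $\phi=v\pm1$ shows that it also preserves integrals. For arbitrary $u_1,u_2$ it follows, as in \cite{CT}, that
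\[
\|P_\theta u_1-P_\theta u_2\|_1\le\int_\Omega\bigl(P_\theta\max\{u_1,u_2\}-P_\theta\min\{u_1,u_2\}\bigr)=\|u_1-u_2\|_1.
\]
The projection commutes with translations. Applying this inequality to $u$ and its translates, we get $\int|\nabla v\cdot e|\le\int|\nabla u\cdot e|$ for every unit vector $e$. Averaging over $e$ gives $\int|\nabla v|\le\int|\nabla u|$. Now $\nabla u=\nabla v$ a.e.\ outside $E$, and $|\nabla v|=\theta$ a.e.\ in $E$. This proves (iii).

(iv) We may assume $z(x)=M>0$. Take $y$ from (i), and put $e:=(y-x)/|y-x|$ and $\ell:=M/\delta$. By \eqref{ray}, $\ell\le|x-y|\le\sqrt dL$, and therefore $v(x+\ell e)=v(x)-\theta\ell$. Consider the cylinder of points
\[
\tilde x=x+se+\xi,\qquad\ell/8\le s\le\ell/4,\quad\xi\perp e,\quad|\xi|\le\ell\sqrt\delta/5.
\]
The Lipschitz bounds for $u$ and $v$ give
\[
u(\tilde x)\ge u(x)-s-\frac{|\xi|^2}{2s},\qquad
v(\tilde x)\le v(x+\ell e)+\theta(\ell-s)+\frac{|\xi|^2}{2(\ell-s)}=v(x)-\theta s+\frac{|\xi|^2}{2(\ell-s)}.
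\]
Consequently $z(\tilde x)\ge M-\delta s-5|\xi|^2/\ell\ge M-M/4-M/5\ge M/2$. The cylinder has volume $c(d)\ell^d\delta^{(d-1)/2}=c(d)M^d\delta^{-(d+1)/2}$. Its diameter is at most $\sqrt dL$, so it covers each point of the torus at most $C(d)$ times.
\end{proof}

\subsection{Estimates of the flux}
For $\lambda\ge1$ and $\eps\in(0,1]$, we use from now on
\begin{equation}\label{z}
\lambda':=(1+\eps/2)\lambda,\qquad\theta:=f(\lambda'),\qquad z:=u-P_\theta u.
\end{equation}

\begin{lemma}\label{flux}
Let $u\in\Lip_1$, and let $z$ be given by \eqref{z}. With $E:=\{z\ne0\}$,
\begin{equation}\label{sup}
\|z\|_\infty\le C\lambda^{-a},\qquad\|z\|_\infty^d\le C\lambda^{-a(d+1)/2}|E|,\qquad\|z\|_\infty^{d+2}\le C\lambda^{-a(d+1)/2}\|z\|_2^2.
\end{equation}
If moreover $\nabla u=\bff(\bq)$ with $\bq\in L^1(\Omega;\R^d)$, then
\begin{align}
|E|&\le C\eps^{-1}|\{|\bq|>\lambda\}|,\label{E}\\
\int_{\{|\bq|>(1+\eps)\lambda\}}|\bq|&\le C\eps^{-2}\lambda^a\int_\Omega\bq\cdot\nabla z.\label{coerc}
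\end{align}
The constants depend only on $a$, $d$ and an upper bound for $\osc u$, such as $\sqrt dL$.
\end{lemma}

\begin{proof}
We have $\theta\ge f(1)$ and $1-\theta\le C\lambda^{-a}$, so \eqref{sup} follows from Lemma~\ref{proj}\,(ii) and (iv). By Lemma~\ref{proj}\,(iii),
\[
0\le\int_E(|\nabla u|-\theta)\le(1-\theta)|\{|\bq|>\lambda\}|-(f(\lambda')-f(\lambda))\,|E\cap\{|\bq|\le\lambda\}|.
\]
Together with \eqref{f}, this gives \eqref{E}.

Next, $\nabla z=0$ a.e.\ outside $E$, and $\bq\cdot\nabla u=|\bq|f(|\bq|)$. Using Lemma~\ref{proj}\,(iii) again in the second inequality, we find
\[
\int_\Omega\bq\cdot\nabla z\ge\int_E|\bq|\bigl(f(|\bq|)-\theta\bigr)\ge\int_E(|\bq|-\lambda')\bigl(f(|\bq|)-f(\lambda')\bigr).
\]
The last integrand is nonnegative. Up to a null set, $E$ contains $\{|\bq|>\lambda'\}$, because $|\nabla u|>\theta$ there. On $\{|\bq|>(1+\eps)\lambda\}$ we have $|\bq|-\lambda'\ge\eps|\bq|/4$ and $f(|\bq|)-f(\lambda')\ge c\eps\lambda^{-a}$. This proves \eqref{coerc}.
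\end{proof}

\subsection{The energy identity}

\begin{lemma}\label{energy}
Let $(u,\bq)$ be a weak solution, put $z(t):=u(t)-P_\theta u(t)$, and let $\eta$ be Lipschitz on $[0,T]$. Then, for all $t\in[0,T]$,
\begin{equation}\label{en}
\Bigl[\frac12\|\eta z\|_2^2\Bigr]_0^t+\int_0^t\!\!\int_\Omega\eta^2\bq\cdot\nabla z=\int_0^t\!\!\int_\Omega\eta z\,(\eta g+\eta'z).
\end{equation}
\end{lemma}

\begin{proof}
The functional $w\mapsto\frac12\|w-P_\theta w\|_2^2$ is differentiable on $L^2(\Omega)$, with Lipschitz gradient $w-P_\theta w$. By \eqref{moll} and the chain rule, \eqref{en} holds with $\bq^r$, $g^r$ and $z_r:=u^r-P_\theta u^r$ in place of $\bq$, $g$ and $z$. The functions $z_r$ converge to $z$ in $C([0,T];L^2(\Omega))$ and are bounded in $L^\infty(0,T;W^{1,\infty}_{per}(\Omega))$. Hence $z_r\to z$ and $\nabla z_r\to\nabla z$ weakly$^*$ in $L^\infty(Q)$. Since $\bq^r$ and $g^r$ converge strongly in $L^1(Q)$, we may let $r\to0$.
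\end{proof}

Take $\eta=1$ and $\eps=1$, and apply Lemma~\ref{flux} on time slices. The initial term in \eqref{en} is at most $C\lambda^{-2a}$. Hence every weak solution satisfies
\begin{equation}\label{tail}
\int_{Q\cap\{|\bq|>2\lambda\}}|\bq|\le C\,\Gamma_g\bigl(|Q\cap\{|\bq|>\lambda\}|\bigr)+C\lambda^{-a}\qquad(\lambda\ge1),
\end{equation}
where $C=C(a,d,L)$.

\section{Proof of existence}\label{s:exist}

Put $g_j:=\max\{-j,\min\{g,j\}\}$ and $u_{0,j}:=(1-1/j)u_0$. Theorem~\ref{old}\,(i) provides weak solutions $(u_j,\bq_j)$ for these data. Taking $\varphi=1$ in \eqref{weak} bounds the mean value of $u_j(t)$, so $|u_j|\le C$.

We use \eqref{diff} with $\Psi(s)=s^2$ and $k=0$. Comparison with the zero solution gives $\int_Q|\bq_j|f(|\bq_j|)\le C$, hence $\|\bq_j\|_{L^1(Q)}\le C$. Comparison of two members of the sequence gives
\begin{equation}\label{cauchy}
\sup_t\|u_i(t)-u_j(t)\|_2^2+\int_Q(\bq_i-\bq_j)\cdot(\bff(\bq_i)-\bff(\bq_j))\longrightarrow0\qquad\text{as }i,j\to\infty.
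\end{equation}
For any $R,s>0$, the integrand has a positive lower bound on the set where $|\bq_i|,|\bq_j|\le R$ and $|\bq_i-\bq_j|\ge s$. Since $|\{|\bq_j|>R\}|\le C/R$, the sequence $(\bq_j)$ is Cauchy in measure.

As $|g_j|\le|g|$, estimate \eqref{tail} yields
\[
\sup_j\int_{Q\cap\{|\bq_j|>2\lambda\}}|\bq_j|\le C\,\Gamma_g(C/\lambda)+C\lambda^{-a}\longrightarrow0\qquad\text{as }\lambda\to\infty.
\]
By Vitali's theorem, $\bq_j\to\bq$ in $L^1(Q;\R^d)$. By \eqref{cauchy}, $u_j\to u$ in $C([0,T];L^2(\Omega))$. Both \eqref{weak} and the relation $\nabla u=\bff(\bq)$ pass to the limit. This proves Theorem~\ref{main}\,(i).

\section{Higher integrability of the flux}\label{s:higher}

\subsection{Right-hand sides in \texorpdfstring{$L^p(Q)$}{Lp}}
We prove Theorem~\ref{main}\,(ii). For $p=1$ there is nothing to show, and the case $p=\infty$ follows from that of a large finite $p$. So let $1<p<\infty$ and $n:=d+2$.

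\emph{Step 1: a cut-off in time.} Fix $t_0\in(0,T)$. Define $W:=|\bq|$ for $t\ge t_0$, and $W:=\min\{|\bq|,f^{-1}(t/t_0)\}$ for $t<t_0$. Then
\[
\mu(\lambda):=|\{W>\lambda\}|=|\{(t,x)\in Q:\ |\bq|>\lambda,\ t>t_0f(\lambda)\}|.
\]
Let $\lambda\ge\lambda_0:=1$ and $\eps\in(0,1]$, and define $z$ by \eqref{z}. Let $\eta=0$ for $t\le t_0f(\lambda)$, let $\eta=1$ for $t\ge t_0f((1+\eps)\lambda)$, and let $\eta$ be affine in between. By \eqref{f} and \eqref{sup}, $|\eta'z|\le C/\eps$, where $C$ now depends also on $t_0$. By \eqref{E}, the set $\{\eta z\ne0\}$ has measure at most $C\eps^{-1}\mu(\lambda)$. Put
\[
M:=\|\eta z\|_{L^\infty(Q)},\qquad G:=\eps^{-2}\Gamma_{1+|g|}(\mu(\lambda)),\qquad X:=\lambda\mu((1+\eps)\lambda).
\]
The right-hand side of \eqref{en} is at most $CMG$, and the initial term vanishes. Since $\eta=1$ on $\{W>(1+\eps)\lambda\}$, estimate \eqref{coerc} gives
\begin{equation}\label{two}
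\sup_t\|\eta z(t)\|_2^2\le CMG,\qquad X\le C\eps^{-2}\lambda^aMG.
\end{equation}

If $U<1$, we take instead $W:=|\bq|$, $\eta:=1$ and $\lambda_0:=\max\{1,f^{-1}(U)\}$. Then $z(0)=0$ for $\lambda\ge\lambda_0$, and \eqref{two} holds again.

\emph{Step 2: the level set inequality.} The first bound in \eqref{sup} gives $\lambda^aM\le C$, and so
\[
X\le C\eps^{-2}G.
\]
The third bound in \eqref{sup}, together with $0\le\eta\le1$ and \eqref{two}, gives $M^n\le C\lambda^{-a(d+1)/2}MG$. Hence $(\lambda^aM)^{n-1}\le C\lambda^{K_*-1}G$. Inserting this into \eqref{two}, we obtain
\[
X^{n-1}\le C\eps^{-2(n-1)}\lambda^{K_*-1}G^n.
\]
Multiplying by the trivial inequality $X\le\lambda\mu(\lambda)$ and taking the $n$th root, we arrive at
\[
X\le C\eps^{-2}(\lambda^{K_*}\mu(\lambda))^{1/n}G.
\]
Thus \eqref{level} holds with $K=K_*$ and $h=(1+|g|)^*$. Lemma~\ref{iter}\,(ii) gives $W\in L^b(Q)$ for every $b\in\B(p;d+2,K_*)$.

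\emph{Step 3: integrability up to $t=0$ when $U=1$.} Let $1<b\le p$ with $b<1+a$, and now let $\mu(\lambda):=|Q\cap\{|\bq|>\lambda\}|$. By \eqref{tail}, for each $\lambda\ge1$ either $\lambda\mu(2\lambda)\le C\Gamma_g(\mu(\lambda))$ or $\lambda^{1+a}\mu(2\lambda)\le C$. In the second case,
\[
\lambda\mu(2\lambda)\le C\mu(2\lambda)^{a/(1+a)}\le C\mu(\lambda)^{a/(1+a)}.
\]
So Lemma~\ref{iter}\,(i) applies, with exponent $b$, to $h(m):=g^*(m)+m^{-1/(1+a)}\mathbf 1_{(0,|Q|)}(m)$, which lies in $L^b(0,\infty)$. This completes the proof of Theorem~\ref{main}\,(ii).

\subsection{Right-hand sides that are regular in time}
We prove Theorem~\ref{main}\,(iii).

\emph{Step 1: a stationary estimate.} Suppose that $u\in\Lip_1$, $\nabla u=\bff(\bq)$, $\bq\in L^1(\Omega;\R^d)$ and $-\di\bq=h\in L^1(\Omega)$. Put $\mu(\lambda):=|\Omega\cap\{|\bq|>\lambda\}|$. Testing with $z$ from \eqref{z} gives $\int\bq\cdot\nabla z\le\|z\|_\infty\Gamma_h(|E|)$. By \eqref{sup},
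\[
\lambda^a\|z\|_\infty\le C\min\{1,(\lambda^\kappa|E|)^{1/d}\}.
\]
Combining this with \eqref{E} and \eqref{coerc}, we get
\begin{equation}\label{stat}
\int_{\{|\bq|>(1+\eps)\lambda\}}|\bq|\le C\eps^{-4}\min\bigl\{1,(\lambda^\kappa\mu(\lambda))^{1/d}\bigr\}\,\Gamma_h(\mu(\lambda)).
\end{equation}
This implies \eqref{level} with $n=d$, $K=\kappa$ and $\lambda_0=1$.

\emph{Step 2: the time derivative.} For $t<0$ put $u:=u_0$, $\bq:=\bq_0$ and $g:=-\di\bq_0$. For $\tau>0$, the translate $(u,\bq)(\cdot-\tau)$ is a weak solution with initial value $u_0$ and right-hand side $g(\cdot-\tau)$.

Let $T_R(s):=\max\{-R,\min\{s,R\}\}$, and split $g=g_1+g_2$, where
\[
g_1(t):=\mathbf 1_{\{t\ge0\}}\Bigl(T_R(g(0)+\di\bq_0)+\int_0^tT_R(\partial_tg)\Bigr).
\]
The total variation $\omega(R)$ of $g_2:(-\infty,T]\to L^p(\Omega)$ tends to zero as $R\to\infty$, by dominated convergence. With $k(t):=R\min\{t,\tau\}+R\tau t$, we have, for a.a.\ $t\in(0,T)$,
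\[
|g_1(t)-g_1(t-\tau)|\le k'(t),\qquad k(t)\le(1+T)R\tau.
\]

Apply \eqref{diff} to $y=\pm(u-u(\cdot-\tau))$, with smooth convex $\Psi$ tending to $s_+^p$ in $C^1_{loc}(\R)$, and drop the nonnegative second term. H\"older's inequality gives
\[
\sup_t\|(y(t)-k(t))_+\|_p\le p\int_0^T\|g_2(t)-g_2(t-\tau)\|_p\dd t\le p\,\omega(R)\tau.
\]
Hence $u:[0,T]\to L^p(\Omega)$ is Lipschitz, and so differentiable a.e. Dividing by $\tau$ and letting $\tau\to0$, we obtain for a.a.\ $t$ and all $R$
\[
\bigl\|\bigl(|\partial_tu(t)|-(1+T)R\bigr)_+\bigr\|_p\le2p\,\omega(R).
\]
The set $g([0,T])$ is compact in $L^p(\Omega)$. Therefore the functions $h_t:=g(t)-\partial_tu(t)$ are bounded in $L^p(\Omega)$ and have equi-integrable $p$th powers. For a.a.\ $t$ we have $-\di\bq(t)=h_t$. Step 1 and the uniformity statement in Lemma~\ref{iter} finish the proof of Theorem~\ref{main}.

\section{Optimality of the exponents}\label{s:sharp}

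\subsection{A family of singular solutions}
If $u$ is $C^2$ in space and $\sigma:=1-|\nabla u|^a>0$, then $\bq:=\bff^{-1}(\nabla u)=\sigma^{-1/a}\nabla u$ satisfies
\begin{equation}\label{div}
\di\bq=\sigma^{-1/a}\Delta u+\sigma^{-1-1/a}\Delta_*u,\qquad\Delta_*u:=|\nabla u|^{a-2}\,\nabla^2u\,\nabla u\cdot\nabla u,
\end{equation}
with $\Delta_*u=0$ where $\nabla u=0$. Put $H:=\sigma^{-1/a}|\Delta u|+\sigma^{-1-1/a}|\Delta_*u|$.

Write $x=(x_1,x')$, where $x'$ is absent if $d=1$. For $\gamma>0$ and $\nu\in[0,1]$, set
\[
\alpha:=\gamma+\frac\nu2,\qquad\beta:=2\gamma+\nu\Bigl(1+\frac1a\Bigr),\qquad\rho:=\bigl(|x_1|^{j/\gamma}+|x'|^{j/\alpha}+|t|^{j/\beta}\bigr)^{1/j}.
\]
Here $j$ is so large that the three exponents exceed $2$. We also use the \emph{stationary version}, in which the term containing $t$ is omitted. Put $(n,K):=(d+2,K_*)$ in the evolutionary version, and $(n,K):=(d,\kappa)$ in the stationary one. In both,
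\[
|\{\rho<r\}|=cr^N,\qquad aN=a\gamma n+\nu K.
\]
The function $\rho$ is $C^2$ off the origin and homogeneous of degree one under $(t,x_1,x')\mapsto(r^\beta t,r^\gamma x_1,r^\alpha x')$. In estimates, $\partial_1$, $\nabla'$ and $\partial_t$ thus cost factors $\rho^{-\gamma}$, $\rho^{-\alpha}$ and $\rho^{-\beta}$, respectively.

Let $\omega=\omega(\rho)$ be smooth, positive and increasing on $(0,\infty)$, and equal to $\log\rho$ for large $\rho$. For small $\rho$ we use one of two choices:
\[
\text{(A)}\ \ \omega=\rho;\qquad\qquad\text{(B)}\ \ \omega=\frac1{\log\log(1/\rho)},\ \text{ with }\gamma=1,\ \nu=0.
\]
With $\bar\omega:=\min\{1,\omega\}$, in both cases
\[
0\le x_1\partial_1\omega\le C\bar\omega,\qquad|x_1\nabla'\omega|^2\le C\rho^{2-\nu}\omega'(\rho)^2\le C\bar\omega.
\]
Take a smooth nonincreasing $\chi$ with $\chi(s)=1-s$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Define the compactly supported function
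\[
u:=x_1\chi(\delta\omega),\qquad0<\delta\le\tfrac12.
\]
In $\partial_1u=\chi+\delta\chi'x_1\partial_1\omega$ the two terms have opposite signs. Fixing $\delta$ small, we therefore have
\[
|\nabla u|^2\le\chi^2+C\delta^2\bar\omega\le1-\delta\bar\omega+C\delta^2\bar\omega\le1-\delta\bar\omega/2.
\]
Near the origin, also $\partial_1u\ge1-C\omega$. So $|\nabla u|<1$ off the origin, and near the origin $\sigma$ is comparable to $\omega$ and $|\bq|$ to $\omega^{-1/a}$. Away from the origin, $\partial_tu$ and $H$ are bounded.

In case (A), near the origin $u=x_1-\delta x_1\rho$. Homogeneity and $\nu\le1$ give
\begin{gather*}
|\nabla'u|\le C\rho^{1/2},\qquad|\partial_1^2u|\le C\rho^{1-\gamma},\qquad|\partial_1\nabla'u|\le C\rho^{1/2-\gamma},\\
|\nabla'\nabla'u|\le C\rho^{-\gamma},\qquad|\partial_tu|\le C\rho^{-\gamma-1/a}.
\end{gather*}
Thus $|\Delta u|\le C\rho^{-\gamma}$, $|\Delta_*u|\le C\rho^{1-\gamma}$ and $|\partial_tu|+H\le C\rho^{-\gamma-1/a}$. Consequently,
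\begin{equation}\label{ex}
|\partial_tu|+\sigma^{-s}H\in L^p\ \text{ for all small }s\ge0,\qquad|\bq|\in L^1\setminus L^b,
\end{equation}
provided that
\begin{equation}\label{param}
p(1+a\gamma)<a\gamma n+\nu K\le b.
\end{equation}

In case (B), $N=n$ and $|\partial_tu|+|\nabla^2u|\le C/(\rho\log(1/\rho))$ near the origin. Negative powers of $\sigma$ contribute only powers of $\log\log(1/\rho)$. Hence \eqref{ex} holds with $p=n$ and $b=\infty$, provided that $n\ge2$.

\subsection{Proof of Theorem~\ref{sharp}}
Let $b\notin\B(p;n,K)$. In part (ii) this forces $d\ge2$, so $n\ge2$ in both (i) and (ii). We can always arrange \eqref{ex}:
\begin{itemize}
\item If $p<K$, use (A). Choose $\nu$ with $p<\nu K<b$, and then $\gamma$ so small that \eqref{param} holds.
\item If $K\le p<n$, use (A) with $\nu=1$ and $a\gamma$ slightly larger than $(p-K)/(n-p)$. The first inequality in \eqref{param} then holds, and $aN$ is arbitrarily close to $p(n-K)/(n-p)<b$.
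\item If $K\le p=n$, then $b=\infty$ and we use (B).
\end{itemize}
The equation is invariant under translations and under $u\mapsto ru(t/r^2,x/r)$, with $g$ rescaled accordingly. We may thus place the support of $u$ inside $(T/4,T)\times\Omega$, or inside $\Omega$ in the stationary version, and extend periodically.

\emph{Part {\rm(i)}.} Use the evolutionary version and set $g:=\partial_tu-\di\bq$. The equation holds classically except at one time, and \eqref{ex} shows that $g\in L^p(Q)$ and that $(u,\bq)$ is the required weak solution.

\emph{Part {\rm(ii)}.} Denote the stationary version by $u_*$, and its associated quantities by $\sigma_*$ and $H_*$. For a large integer $l$, put
\[
\zeta(t):=1-(1-2t/T)_+^l,\qquad u:=\zeta u_*,\qquad\bq:=\bff^{-1}(\nabla u),\qquad g:=\zeta'u_*-\di\bq,
\]
where the divergence is computed off the singular point. Now $\sigma=1-\zeta^a|\nabla u_*|^a\ge\max\{\sigma_*,c(1-\zeta)\}$, and so $|\zeta'|\le C(1-\zeta)^{1-1/l}\le C\sigma^{1-1/l}$. By \eqref{div},
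\[
|\di\bq|\le H_*,\qquad|\partial_t\di\bq|\le C|\zeta'|\sigma^{-1}H_*\le C\sigma_*^{-1/l}H_*.
\]
For large $l$, \eqref{ex} gives $g\in W^{1,\infty}(0,T;L^p(\Omega))$.

The singular point does not contribute to the distributional divergence. Indeed, let $\xi_r$ be a smooth cut-off in the variable $\rho/r$ that changes from $0$ to $1$ on $\{r<\rho<2r\}$. The bounds above give
\[
\int_\Omega|\bq\cdot\nabla\xi_r|\le Cr^{N-\gamma}\omega(r)^{-1/a}\longrightarrow0\qquad\text{as }r\to0,
\]
by \eqref{param} in case (A), and since $N-\gamma=d-1>0$ in case (B). Thus $(u,\bq)$ is a weak solution with $u_0=0$. For $t\ge T/2$ we have $u(t)=u_*$, and so $|\bq(t)|\notin L^b(\Omega)$.

\emph{Part {\rm(iii)}.} Choose a smooth $u_0\in\Lip_1$ with $\partial_1u_0=1$ in a ball. Let $\varphi\ge0$ be smooth, supported in that ball, with $\int\varphi=1$. Put $Y(t):=\int_0^t\int_\Omega(1+|\bq|)$. By \eqref{f}, $1-|\nabla u|\ge c(1+|\bq|)^{-a}$. Jensen's inequality and \eqref{weak} give, for a.a.\ $t$,
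\[
cY'(t)^{-a}\le\int_\Omega\varphi\,(1-|\nabla u(t)|)\le\int_\Omega\varphi\,\partial_1(u_0-u(t))=-\int_0^t\!\!\int_\Omega\bq\cdot\nabla\partial_1\varphi\le CY(t).
\]
Therefore $Y(t)\ge ct^{a/(1+a)}$. If $|\bq|$ belonged to $L^{1+a}(Q)$, H\"older's inequality would give $Y(t)=o(t^{a/(1+a)})$ as $t\to0$, a contradiction. \qed

\section{Generalization to the Born--Infeld equation in the whole space}\label{s:BI}

Let $a=2$ and $d\ge3$. Let $\mathcal X$ be the set of $u\in L^{2d/(d-2)}(\R^d)$ with $|\nabla u|\in L^2(\R^d)$ and $\|\nabla u\|_\infty\le1$. Such functions vanish at infinity, and the Sobolev inequality gives $\|u\|_\infty^d\le C\|\nabla u\|_2^2$. We use two facts from \cite{BdP}. For $g\in L^1(\R^d)$, the energy
\[
I_g(u):=\int_{\R^d}\Bigl(1-\sqrt{1-|\nabla u|^2}-gu\Bigr)
\]
has a unique minimizer in $\mathcal X$. If $g$ is also bounded, the minimizer is a weak solution, meaning that
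\begin{equation}\label{BIeq}
|\nabla u|<1\ \text{a.e.},\qquad\bq:=\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\in L^1_{loc}(\R^d;\R^d),\qquad-\di\bq=g\ \text{ in distributions}.
\end{equation}

\begin{thm}\label{BIthm}
For every $g\in L^1(\R^d)$, the minimizer $u$ of $I_g$ satisfies \eqref{BIeq}. If also $g\in L^p(\R^d)$ with $1<p<\infty$, then $(|\bq|-1)_+\in L^b(\R^d)$ for all $b\in\B(p;d,d-1)$.
\end{thm}

\begin{proof}
Let $u_j$ be the minimizer for $g_j:=T_j(g)$, and let $\bq_j$ be its flux. From $I_{g_j}(u_j)\le0$ we get $\|\nabla u_j\|_2^2\le2\|g\|_1\|u_j\|_\infty$, and hence $\|u_j\|_\infty\le C$. Uniform convexity of the energy gives
\[
\|\nabla(u_j-u)\|_2^2\le\int(g_j-g)(u_j-u)\longrightarrow0.
\]
For $\tau>0$, the function $\tilde u:=u_j-T_\tau(u_j)$ is Lipschitz with compact support. Testing with it and letting $\tau\to0$, we find $\int\bq_j\cdot\nabla u_j\le C$. Thus $\int_{\{|\bq_j|>1\}}|\bq_j|\le C$, and $\mu_j(\lambda):=|\{|\bq_j|>\lambda\}|\le C/\lambda$ for $\lambda\ge1$.

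Fix $j$, $\lambda$ and $\eps$. We have $\nabla\tilde u=\bff(\tilde\bq)$ with $\tilde\bq:=\bq_j\mathbf 1_{\{|u_j|>\tau\}}$. Regard $\tilde u$ as a periodic function on a large cube centred at the origin, and form $z$ from $\tilde u$ as in \eqref{z}. The constants in Lemma~\ref{flux} do not depend on the cube, on $j$ or on $\tau$, because $\osc\tilde u\le C$. By \eqref{ray}, $z$ vanishes at distance greater than $\theta^{-1}\osc\tilde u$ from the support of $\tilde u$. If the cube is large enough, we may therefore extend $z$ by zero and use it as a test function in $\R^d$:
\[
\int\tilde\bq\cdot\nabla z\le\|z\|_\infty\Gamma_g(|E|)+2\int_E|\bq_j-\tilde\bq|.
\]
By \eqref{E}, $|E|\le C\eps^{-1}\mu_j(\lambda)$. Also, $\bq_j\in L^1+L^2$ and $\bq_j-\tilde\bq=\bq_j\mathbf 1_{\{0<|u_j|\le\tau\}}$ a.e. So the last integral tends to zero as $\tau\to0$.

The derivation of \eqref{stat} now shows that \eqref{stat} holds for $\bq_j$, with $h=g$, $\kappa=d-1$ and a constant independent of $j$. In particular,
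\[
\sup_j\int_{\{|\bq_j|>2\lambda\}}|\bq_j|\le C\,\Gamma_g(C/\lambda)\longrightarrow0\qquad\text{as }\lambda\to\infty.
\]
Along a subsequence, $\nabla u_j\to\nabla u$ a.e. Fatou's lemma gives $|\nabla u|<1$ a.e., and Vitali's theorem gives $\bq_j\to\bq$ in $L^1_{loc}$. This proves \eqref{BIeq}. The last assertion follows by applying Lemma~\ref{iter} to $W=|\bq_j|$ and $h=g^*$, and letting $j\to\infty$.
\end{proof}

\end{document}
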